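\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}

\title{Rigidity of the vortex core spectrum in chiral superconductors
and its breakdown by unitary impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the discrete levels of a singly quantized vortex in a
two-dimensional chiral superconductor with nonmagnetic impurities. The
calculation is to all orders in the impurity potential, in the limit
$p_F\xi\to\infty$. For odd chirality (class II) the ladder $E=n\omega_0$ is
known to ignore an impurity if only the low core states are retained. We show
that the ladder withstands any fixed number of nonresonant impurities, but is
destroyed by one unitary impurity. Such an impurity captures the Majorana
mode, gives the other levels the double period known for $s$-wave vortices,
and can close the minigap. One equation describes all scattering phases.
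For several unitary impurities there is a parity rule: away from a few
exceptional energies, an even number restores the ladder and an odd number
gives the double period.
\end{abstract}

\maketitle

{\bf Introduction.}
Consider a vortex with winding number $m=\pm1$ in a superconductor whose order
parameter is proportional to $(\hat p_x+i\hat p_y)^N$, and put $\nu=m+N$.
Volovik \cite{Volovik} showed that the parity of $\nu$ fixes the low-lying
levels:
\begin{equation}
E_n=(n+\tfrac12)\omega_0\quad(\text{odd }\nu,\ \text{class I}),\qquad
E_n=n\omega_0\quad(\text{even }\nu,\ \text{class II}).
\label{ladder}
\end{equation}
Class I includes the $s$-wave vortex \cite{Caroli}. Class II includes the
chiral $p$-wave vortex \cite{KopninSalomaa}, whose level $n=0$ is the Majorana
mode \cite{ReadGreen}. Impurities split the $s$-wave ladder into two series of
period $2\omega_0$ \cite{LO,KL}. For class II it was found in
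Ref.~\cite{Volovik} that the ladder is rigid: one impurity, projected on the low
core states, does not move it.

Ivanov \cite{Ivanov} estimated the same matrix elements and concluded that even
strong impurities mix the low levels mainly by distorting the order parameter,
and not by their potential. The cases $\nu=0$ and $|\nu|=2$ differ for an
impurity on the axis and in the disorder-averaged Born width; see
Ref.~\cite{KatoHayashi} and references therein. Strong scattering has been
treated for a finite concentration in chiral $p$-wave vortices \cite{Kurosawa}
and for one impurity in an $s$-wave vortex \cite{Bespalov}, but these theories
do not resolve the spacing $\omega_0$. A lowering of the minigap by an impurity
was seen numerically in a lattice model with a large gap \cite{Long}.

Here we keep both the discreteness of the levels and all orders in the
potential. For one impurity with scattering phase $\delta$ at a distance
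$R\sim\xi$ from the axis, the levels in class II are the roots of
\begin{equation}
\Gamma\sin\frac{\pi E}{\omega_0}
+E\left(\cos\frac{\pi E}{\omega_0}+\cos2\beta\right)=0,\qquad
\Gamma=\frac{\Delta_0\cot^2\delta}{2\lambda c},\qquad
\cos2\beta=(-1)^{\nu/2}\sin2p_FR .
\label{main}
\end{equation}
Here $\Delta_0$ is the bulk gap, and $\lambda$ and $c$ are positive functions
of $R/\xi$ given below. The rigid spectrum of Ref.~\cite{Volovik} is the limit
$\Gamma\gg\omega_0$. In the unitary limit $\Gamma=0$, and the levels move by
amounts of order $\omega_0$ with no change of the order parameter. We then
extend the solution to any fixed number of impurities.

The origin of the effect is that an impurity in a chiral superconductor binds a
pair of states \cite{Okuno}, which reach zero energy at unitarity. Only one of
the two resulting Majorana modes couples to the low core states. It is known
that a Majorana mode coupled to a chiral edge changes the boundary condition of
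the edge \cite{FFN}, and that several such modes pair up \cite{Roising}. We
use this picture as a guide only. The idea of multiplying $2\times2$ matrices,
one for each impurity, comes from Ref.~\cite{KL}.

\medskip
{\bf Quasiclassical approach to the vortex with impurities.}
We measure energies in units of $\Delta_0$ and lengths in units of
$\xi=v_F/\Delta_0$. The large parameter is $k=p_F\xi$. Spin indices are omitted.
A mirror reflection reverses $m$ and $N$, so we may take $m=-1$.

Let $\theta$ be the direction of a trajectory, ${\bf n}=(\cos\theta,\sin\theta)$,
and let $s$ be the coordinate along it. Following Refs.~\cite{Volovik,MRS}, we
write the wave function as
\begin{equation}
\Psi({\bf r})=\sqrt{N_0}\int d\theta\,e^{ik{\bf n}\cdot{\bf r}}
e^{i\nu\tau_3\theta/2}\,\psi({\bf n}\cdot{\bf r},\theta),\qquad
\psi(s,\theta+2\pi)=(-1)^\nu\psi(s,\theta).
\label{rep}
\end{equation}
Here $N_0=k/2\pi$ is the normal density of states, and the squared norm is
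$\int ds\,d\theta\,|\psi|^2$. The angular momentum $L=-i\partial_\theta$ has
eigenvalues $\ell\in\mathbb Z+\nu/2$, and the impact parameter is $b=L/k$. We
use the Nambu basis $e^{\pm i\pi/4}(1,\mp i)/\sqrt2$, in which $\tau_1,\tau_2,\tau_3$
become the Pauli matrices $\sigma_x,-\sigma_z,\sigma_y$. The Hamiltonian of
Ref.~\cite{Volovik} is then $H=H(L/k)$, where
\begin{equation}
H(b)=\begin{pmatrix}wb&-\partial_s+ws\\ \partial_s+ws&-wb\end{pmatrix},
\qquad w=\frac{\Delta(r)}{r},\qquad r^2=s^2+b^2 .
\label{H}
\end{equation}
The profile is arbitrary, provided that $w>0$ is smooth in the plane,
$\Delta\to1$ at infinity, and the derivatives of $ws$ and $wb$ vanish there.
An example is $\Delta=\tanh r$.

For $b\ne0$ the operator $H(b)$ is invertible. Indeed, its continuum lies at
$|E|\ge1$, and the identity $\{\sigma_z,H(b)\}=2wb$ excludes a zero eigenvalue.
At large $|b|$ one has $H(b)^2=-\partial_s^2+\Delta^2+o(1)$, so the gap stays
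open. At $b=0$ there is one zero mode $u_0=(\psi_0,0)$, with normalized
$\psi_0\propto\exp(-\int_0^{|s|}\Delta\,dr)$. It continues to a smooth real
eigenfunction $u_b$. Since $\sigma_zH(b)\sigma_z=-H(-b)$, its energy is odd:
\begin{equation}
\varepsilon(b)=\Omega b+O(b^3),\qquad
\Omega=\int ds\,w(|s|)\psi_0^2,\qquad \omega_0=\Omega/k .
\end{equation}
The states $|\ell\rangle=e^{i\ell\theta}u_{\ell/k}/\sqrt{2\pi}$ reproduce
Eq.~(\ref{ladder}).

Let impurity $j$ have polar coordinates $R_j>0$ and $\phi_j$. Define
\[
s_j=R_j\cos(\theta-\phi_j),\qquad b_j=R_j\sin(\theta-\phi_j),\qquad
\alpha_j=\nu(\theta-\phi_j)/2 .
\]
By Eq.~(\ref{rep}), the potential $U_j\tau_3\delta({\bf r}-{\bf R}_j)$ acts
through the two states
\begin{equation}
\Phi_j^\pm=e^{-iks_j}a_j^\pm,\qquad
a_j^+=\frac{f(s-s_j)}{\sqrt\pi}\begin{pmatrix}\cos\alpha_j\\ \sin\alpha_j\end{pmatrix},\qquad
a_j^-=\frac{f(s-s_j)}{\sqrt\pi}\begin{pmatrix}-\sin\alpha_j\\ \cos\alpha_j\end{pmatrix}.
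\label{Phi}
\end{equation}
In terms of these states,
\begin{equation}
H_{\rm imp}=-\sum_j\tan\delta_j\sum_{\mu,\mu'=\pm}
|\Phi_j^\mu\rangle(\sigma_y)_{\mu\mu'}\langle\Phi_j^{\mu'}| ,
\qquad \tan\delta_j=-\pi N_0U_j .
\label{Himp}
\end{equation}
The function $f\ge0$ is smooth, even and rapidly decreasing, with $\int f\,ds=1$.
It replaces $\delta(s)$ and provides the usual cutoff in energy, the states far
from the Fermi surface being absorbed in $U_j$. A point impurity corresponds to
$f\to\delta(s)$ taken after $k\to\infty$. We put $\kappa_j=\cot\delta_j$. The
unitary limit $\kappa_j=0$ means that $H$ is restricted to states orthogonal to
$\Phi_j^\pm$.

Equations (\ref{H}) and (\ref{Himp}) define the model, and the only further step
is the limit $k\to\infty$. In this limit we fix the profile, $f$, the positions
of the impurities, and an arbitrary window $|x|\le X$, where $x=E/\omega_0$. We
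assume that no two impurities lie on one line through the axis.

Introduce
\begin{equation}
G(E)=(E-H)^{-1},\qquad
M_{ij}^{\mu\mu'}=\langle\Phi_i^\mu|G|\Phi_j^{\mu'}\rangle,\qquad
D(E)=\det\left[M+\delta_{ij}\kappa_j\sigma_y\right].
\end{equation}
We count levels by the Weinstein--Aronszajn formula \cite{TKato}. The number of
levels inside a closed contour equals the number of clean levels inside it plus
the winding number of $D$. This holds for $\kappa_j=0$ too. All estimates below
are therefore needed only for complex $x$ at a fixed distance from
$\mathbb Z+\nu/2$.

The particle-hole symmetry is $({\cal C}\psi)(s,\theta)=\psi^*(-s,\theta+\pi)$,
and ${\cal C}H=-H{\cal C}$. In class II,
\begin{equation}
{\cal C}\Phi_j^\pm=\eta\,\Phi_j^\pm,\qquad \eta=(-1)^{\nu/2}.
\label{C}
\end{equation}
It follows that $M(-E)=-M(E)^T$ and $D(-E)=D(E)$. Thus the number of zero modes
in class II always stays odd.

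\medskip
{\bf Green function at the impurities.}
By a {\it wave} attached to impurity $j$ we mean a state
$e^{-iks_j}a(s,\theta)$, where $a$ and its $\theta$-derivatives are bounded in
$L^2(ds)$ uniformly in $k$. Waves have three properties.

(a) If $Q(b)$ is an operator function with bounded derivatives, then
\begin{equation}
Q(L/k)\,e^{-iks_j}a=e^{-iks_j}Q(b_j)a+k^{-1}\times\text{wave}.
\label{wkb}
\end{equation}
To see this, cut $Q$ off at $|b|>R_j+1$, where the harmonics of the wave are
smaller than any power of $1/k$, and expand it in $e^{itb}$. The operator
$e^{itL/k}$ shifts $\theta$ by $t/k$. It therefore multiplies $e^{-iks_j}$ by
$e^{itb_j}[1+O(t^2/k)]$, and the same estimate, up to powers of $t$, holds for
the $\theta$-derivatives of the remainder.

(b) Waves attached to different impurities have overlap $O(k^{-1/2})$, because
$s_i-s_j$ has only nondegenerate stationary points.

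(c) Fix a small $b_0<\min R_j$. By stationary phase, the $\ell$th harmonic of a
wave has norm $O(k^{-1/2})$ for $|\ell|<kb_0$. In this range
$\|G\|=O\big(k/(1+|\ell|)\big)$, and outside it $\|G\|=O(1)$. Hence the matrix
element of $G$ between any two waves is $O(\ln k)$.

We first find $M$ up to $o(1)$. Let $\chi(b)$ be a smooth even cutoff, equal to
1 near $b=0$ and to 0 for $|b|>b_0$. Write
\[
[E-H(b)]^{-1}=\frac{\chi(b)\,|u_b\rangle\langle u_b|}{E-\varepsilon(b)}+Q(b).
\]
The remainder $Q$ is smooth. By (a) and (b), it contributes
$\delta_{ij}\int d\theta\,\langle a_j^\mu|Q(b_j)|a_j^{\mu'}\rangle+o(1)$.

For the first term, let $\theta_{j\sigma}(b)$, $\sigma=1,2$, be the two solutions
of $b_j(\theta)=b$. Stationary phase gives, with $b=\ell/k$,
\[
\langle\Phi_j^\mu|\ell\rangle=k^{-1/2}\sum_\sigma
e^{ikS_{j\sigma}(b)}d^\mu_{j\sigma}(b)+O(k^{-3/2}),\qquad
S_{j\sigma}=s_j(\theta_{j\sigma})+b\,\theta_{j\sigma}.
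\]
Here $dS_{j\sigma}/db=\theta_{j\sigma}$, and $d^\mu_{j\sigma}$ equals
$\langle a_j^\mu|u_b\rangle|\partial_\theta b_j|^{-1/2}$ times $e^{-i\pi/4}$ or
$e^{i\pi/4}$. The error term changes $M$ by $O(k^{-1}\ln k)$. Two kinds of sums
over $\ell$ remain.

If $(i,\sigma)\ne(j,\sigma')$, the phase of the summand advances at each step by
$\theta_{i\sigma}-\theta_{j\sigma'}+o(1)$. For small $b_0$ this stays away from
the multiples of $2\pi$. Summation by parts then bounds the tail
$|\ell|>\ell_0$ by $O(1/\ell_0)+o(1)$, so the limit can be taken term by term.

If $(i,\sigma)=(j,\sigma')$, subtract the terms with $\ell\neq0$ at $E=0$. The
differences are $O(\ell^{-2})$ and again converge term by term. The subtracted
series, with $\ell$ and $-\ell$ paired, is a Riemann sum for a principal value
integral. Together with the contribution of $Q$, it gives the real symmetric
matrix
\[
-{\rm P}\!\int d\theta\,\langle a_j^\mu|H(b_j)^{-1}|a_j^{\mu'}\rangle .
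\]
The reflection $\theta-\phi_j\to\phi_j-\theta$ sends $b_j$ to $-b_j$ and
$a_j^\pm$ to $\pm\sigma_za_j^\pm$. So the diagonal of this matrix vanishes, and
we denote it by $F_j\sigma_x$.

Collecting the terms, with sums over $\ell$ taken symmetrically, we obtain
\begin{equation}
M_{ij}=\sum_\ell\frac{y_{i\ell}\,y_{j\ell}^\dagger}{x-\ell}
+\delta_{ij}F_j\sigma_x+o(1),
\label{M}
\end{equation}
where
\begin{equation}
y_{j\ell}=\sqrt{\frac{\lambda_j}{\pi}}\,e^{i\ell\phi_j}
\left[e^{i(kR_j-\pi/4)}\begin{pmatrix}1\\0\end{pmatrix}
+e^{-i(kR_j-\pi/4)+i\pi\ell}
\begin{pmatrix}\cos(\pi\nu/2)\\-\sin(\pi\nu/2)\end{pmatrix}\right],\qquad
\lambda_j=\frac{\left[\int ds\,f(s-R_j)\psi_0(s)\right]^2}{\Omega R_j}.
\label{y}
\end{equation}
The series are summed with
\begin{equation}
\sum_{\ell\in\mathbb Z+\nu/2}\frac{e^{i\ell\phi}}{x-\ell}
=\pi e^{ix\phi}\left[\cot\pi(x-\nu/2)-i\sgn\phi\right],\qquad|\phi|<2\pi .
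\label{sum}
\end{equation}

For even $\nu$ the lower component of $y_{j\ell}$ vanishes. This is the
cancellation found in Ref.~\cite{Volovik}. Near unitarity we therefore need
$M^{+-}$ and $M^{--}$ more accurately. For even $\nu$ define
\begin{equation}
Z_j=e^{-iks_j}z_j,\qquad z_j=-H(b_j)^{-1}a_j^-,\qquad
c_j=\|Z_j\|^2=\int d\theta\,ds\,|z_j|^2>0 .
\label{Z}
\end{equation}
The inverse $H(b_j)^{-1}$ has simple poles at $\theta=\phi_j$ and $\phi_j+\pi$.
But $\sin\alpha_j=0$ at these points, so $\langle u_0|a_j^-\rangle=0$ and the
poles cancel. Thus $Z_j$ is a wave. Its amplitude is real, and
${\cal C}Z_j=-\eta Z_j$.

By (a), the residual $Y_j(E)=\Phi_j^--(E-H)Z_j$ is $k^{-1}$ times a wave. Using
$G\Phi_j^-=Z_j+GY_j$ once and twice, we get the identities
\begin{align*}
M^{+-}_{ij}&=\langle\Phi_i^+|Z_j\rangle+\langle\Phi_i^+|G|Y_j\rangle,\\
M^{--}_{ij}&=\left[\langle\Phi_i^-|Z_j\rangle+\langle Z_i|\Phi_j^-\rangle
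+\langle Z_i|H|Z_j\rangle\right]-E\langle Z_i|Z_j\rangle
+\langle Y_i(E^*)|G|Y_j(E)\rangle .
\end{align*}
By (c), the last terms are $O(k^{-1}\ln k)$ and $O(k^{-2}\ln k)$. By the
symmetry ${\cal C}$, both $\langle\Phi_i^+|Z_j\rangle$ and the square bracket are
purely imaginary. For $i=j$ they are also real, and so they vanish exactly. For
$i\ne j$ they are $O(k^{-1/2})$ by (b). Therefore
\begin{equation}
M^{+-}_{ij}=-iA_{ij}+O\!\left(\frac{\ln k}{k}\right),\qquad
M^{-+}_{ij}=iA_{ji}+O\!\left(\frac{\ln k}{k}\right),\qquad
M^{--}_{ij}=iB_{ij}-Ec_j\delta_{ij}+O(k^{-3/2}).
\label{fine}
\end{equation}
The matrices $A$ and $B$ are real, independent of $E$, zero on the diagonal and
of size $O(k^{-1/2})$. The matrix $B$ is antisymmetric.

The constants have finite limits for a point impurity. One has
$\lambda=\psi_0(R)^2/\Omega R$, and $c$ is finite because the kernel of
$H(b)^{-1}$ is square integrable in $s$. The constant $c$ comes from states with
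energies of order $\Delta_0$. It is lost if only the low core states are kept.

\medskip
{\bf Effect of one impurity.}
In class II, Eqs.~(\ref{M})--(\ref{sum}) give $M^{++}=T+o(1)$, where
\[
T=2\lambda\,\frac{\cos\pi x+\cos2\beta}{\sin\pi x},\qquad
\beta=kR-\frac\pi4+\frac{\pi\nu}{4}.
\]
Now use Eq.~(\ref{fine}) with $A=B=0$. Since
$|\kappa|k^{-1}\ln k=o(\kappa^2+k^{-1})$, we have, uniformly in $\kappa$,
\begin{equation}
D=M^{++}M^{--}-(M^{+-}-i\kappa)(M^{-+}+i\kappa)
=-\kappa^2-EcT+o(\kappa^2+k^{-1}).
\label{D1}
\end{equation}
The clean levels are the zeros of $\sin\pi x$, up to $o(1)$. By the counting
formula and Rouch\'e's theorem, the levels are therefore the zeros of
$(\kappa^2+EcT)\sin\pi x$. This is Eq.~(\ref{main}).

The error in each level is $o(\omega_0)$, and multiplicities are included. The
result is uniform in $\delta$, because the parameters $\Gamma/(\Gamma+\omega_0)$
and $\cos2\beta$ range over a compact set on which the limiting function never
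vanishes identically.

Equation (\ref{D1}) shows that the impurity acts on the core as the potential
$-(Ec/\kappa^2)|\Phi^+\rangle\langle\Phi^+|$. It is odd in $E$, and so it escapes
the symmetry argument of Ref.~\cite{Volovik}, which concerns a constant coupling.
For $|\kappa|\gg k^{-1/2}$ it is negligible and the ladder is rigid. At
$\kappa=0$ the spectrum is
\begin{equation}
E=0\qquad\text{and}\qquad
E=\omega_0\left(2n+1\pm\frac{2\beta}{\pi}\right).
\label{comb}
\end{equation}
For $\sin2p_FR=0$ this is the half-integer ladder of class I, together with a
zero mode.

For general $\Gamma$, the lowest positive level solves $\Gamma/E+T/2\lambda=0$.
The left side decreases with $E$ for $0<x<1$ and increases with $\cos2\beta$. The
minigap thus oscillates with $R$, and its smallest value $E_{\min}$ is reached at
$\cos2\beta=-1$:
\begin{equation}
E_{\min}\tan\frac{\pi E_{\min}}{2\omega_0}=\Gamma .
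\end{equation}
At unitarity the minigap sweeps the whole interval from $0$ to $\omega_0$ when
$R$ changes by a quarter of the Fermi wavelength.

Let us find where the zero mode resides, taking $1+\cos2\beta$ bounded away from
zero. The integrand of $\langle0|\Phi^-\rangle$ is odd in $\theta-\phi$, so this
overlap vanishes exactly. Let $G'$ be $-H^{-1}$ on the complement of $|0\rangle$,
and put
\[
\psi=p|0\rangle+G'\Phi^- .
\]
Then $H\psi=-\Phi^-$. So $\psi$ is an exact zero mode of $H+H_{\rm imp}$ if
$\langle\Phi^-|\psi\rangle=0$ and $\langle\Phi^+|\psi\rangle=i\kappa$. The first
condition holds by the symmetry ${\cal C}$. The second gives
\[
p=\frac{i\kappa-M^{+-}(0)}{\langle\Phi^+|0\rangle},\qquad
|\langle\Phi^+|0\rangle|^2=\frac{2\lambda\omega_0}{\pi}\,[1+\cos2\beta+o(1)] .
\]
The function $M^{+-}$ is regular at $E=0$. By Eq.~(\ref{fine}) and the maximum
principle, $M^{+-}(0)=O(k^{-1}\ln k)$.

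Next apply $G'$ to $HZ=-\Phi^-+k^{-1}\times\text{wave}$. The bounds in (c) show
that $\langle0|Z\rangle=O(k^{-1/2})$ and that $G'$ maps a wave to a state of norm
$O(k^{1/2})$. Hence $G'\Phi^-=Z+O(k^{-1/2})$. The weight left on the original
vortex mode is $|p|^2/(|p|^2+c)$, that is,
\begin{equation}
W=\frac{\pi\Gamma}{\pi\Gamma+\omega_0(1+\cos2\beta)}+o(1).
\label{W}
\end{equation}
The rest belongs to $Z$. This state is built from trajectories that cross the
impurity rather than the vortex axis. At unitarity $W\to0$, and the Majorana mode
moves entirely to the impurity.

For comparison, take class I. Equations (\ref{M})--(\ref{sum}) give, up to $o(1)$,
\[
M^{++}=M^{--}=-\lambda\tan\pi x,\qquad
M^{\pm\mp}=F-\lambda\sin\frac{\pi\nu}{2}\,\frac{e^{\pm2ikR}}{\cos\pi x}.
\]
The zeros of $D\cos\pi x$ obey
\begin{equation}
\cos\frac{\pi E}{\omega_0}=2\lambda\sin\frac{\pi\nu}{2}\;
\frac{F\cos2kR-\kappa\sin2kR}{\lambda^2+F^2+\kappa^2}.
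\end{equation}
This has the form found in Refs.~\cite{LO,KL,Volovik}, with the coupling now
given for any $\delta$. There is no resonance of width $k^{-1/2}$ in class I.

\medskip
{\bf Effect of several impurities.}
We return to class II. Call an impurity {\it ordinary} if $\kappa_j\ne0$ is fixed,
and {\it resonant} if $\kappa_j=O(k^{-1/2})$. Unitary impurities are resonant.

Suppose first that all impurities are ordinary. Then $M^{++}=O(1)$, and the other
blocks of $M$ are $O(k^{-1/2})$. Hence
\[
D=D_0\,[1+O(k^{-1/2})],\qquad D_0=\prod_j(-\kappa_j^2).
\]
A circle of radius $1/2$ around an integer $x$ thus contains exactly one level.
Its shift is $-(2\pi i)^{-1}\oint\ln(D/D_0)\,dx$, and so
\begin{equation}
E_n=\omega_0\left[n+O(k^{-1/2})\right].
\label{rigid}
\end{equation}
This proves rigidity for any fixed number of ordinary impurities, however strong
they are.

Now let $q$ impurities be resonant (index $r$) and the others ordinary (index
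$o$). Let $T_{ij}$ be the $++$ element of the series in Eq.~(\ref{M}). Multiply
the rows and columns $(r,-)$ of the matrix in $D$ by $\omega_0^{-1/2}$. In the
order $(r,+),(r,-),(o,+),(o,-)$ it becomes, up to $o(1)$,
\begin{equation}
\begin{pmatrix}
T_{rr}&O(1)&T_{ro}&0\\
O(1)&iB_{rr}/\omega_0-xc_r&O(1)&O(1)\\
T_{or}&O(1)&T_{oo}&-i\kappa_o\\
0&O(1)&i\kappa_o&0
\end{pmatrix},
\label{block}
\end{equation}
where $c_r$ and $\kappa_o$ are diagonal. The $O(1)$ entries do not depend on $x$.
By Eq.~(\ref{sum}), $T$ is bounded for $|{\rm Im}\,x|\le1$ away from the
integers, with a bound independent of $X$.

The lower right $o$ block has the constant determinant $\prod_o(-\kappa_j^2)$, and
the $++$ part of its inverse is zero. Eliminating this block leaves $T_{rr}$
unchanged and adds $O(1)$ to the other three $r$ blocks.

We call {\it exceptional} the $q$ eigenvalues of the Hermitian matrix
$iB_{ij}/\sqrt{c_ic_j}$, with $i,j$ resonant. They are the levels of the coupled
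modes $Z_j$. Let $E$ be at a distance $d\,\omega_0$ from them, with $d$ large.
Then the $(r,-)$ block has an inverse of size $O(1/d)$, and its determinant does
not wind on small contours. Eliminating it as well leaves $T_{rr}+O(1/d)$. The
levels are therefore governed by $\sin\pi x\,\det T_{rr}$.

To compute this determinant, take the lines joining the axis to the resonant
impurities. Number them by their angles $0\le\varphi_1<\dots<\varphi_q<\pi$, and
define
\[
\beta_j=\pm\left(kR_j-\frac\pi4\right)+\frac{\pi\nu}{4},\qquad
{\bf e}_j=(\cos\beta_j,\sin\beta_j).
\]
The upper sign applies if $\phi_j=\varphi_j$, and the lower if
$\phi_j=\varphi_j+\pi$. Up to a phase independent of $\ell$, the upper component
of $y_{j\ell}$ is
$\sqrt{\lambda_j/\pi}\,e^{i\ell\varphi_j}[e^{i\beta_j}+(-1)^\ell e^{-i\beta_j}]$.
These phases do not affect the determinant. Dropping them, we find from
Eq.~(\ref{sum}) that
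$T_{ij}=2\sqrt{\lambda_i\lambda_j}\,e^{ix(\varphi_i-\varphi_j)}t_{ij}$, with
\begin{equation}
t_{ij}={\bf e}_i\cdot\Lambda{\bf e}_j-i\sgn(i-j)\,{\bf e}_i\cdot{\bf e}_j,
\qquad
\Lambda={\rm diag}\left(\cot\frac{\pi x}{2},\,-\tan\frac{\pi x}{2}\right).
\end{equation}

Each entry of $\Lambda$ multiplies a matrix of rank one, and $\det\Lambda=-1$. So
$\det t$ is a linear combination of $1$, $\cot(\pi x/2)$ and $\tan(\pi x/2)$.
Because $t(-x)=-t(x)^T$, it is even in $x$ for even $q$ and odd for odd $q$. As
$x\to i\infty$ one has $\Lambda\to-i$, the matrix $t$ becomes triangular, and
$\det t\to(-i)^q$. These facts give
\begin{equation}
\det t=(-1)^{q/2}\quad(\text{even }q),\qquad
\det t=(-1)^{(q-1)/2}\,\frac{\cos\pi x+\zeta}{\sin\pi x}\quad(\text{odd }q),
\label{dett}
\end{equation}
with a constant $\zeta$.

To find $\zeta$, take numbers $g_j$ and form the vectors
\[
{\bf g}=\sum_jg_j{\bf e}_j,\qquad
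{\bf v}_0=(\Lambda+i){\bf g},\qquad
{\bf v}_j={\bf v}_{j-1}-2ig_j{\bf e}_j .
\]
Then $(tg)_j={\bf e}_j\cdot({\bf v}_j+{\bf v}_{j-1})/2$. So $tg=0$ means that
each ${\bf v}_j$ is the mirror image of the preceding one:
${\bf v}_j=P_j{\bf v}_{j-1}$, with $P_j=1-2{\bf e}_j{\bf e}_j^T$. Also
${\bf v}_q=(\Lambda-i){\bf g}=e^{-i\pi x}\sigma_z{\bf v}_0$. These steps can be
reversed. Hence, for noninteger $x$, the matrix $t$ is singular exactly when
$e^{-i\pi x}$ is an eigenvalue of $\sigma_zP_q\cdots P_1$.

For odd $q$ this product is a rotation with eigenvalues $-e^{\pm2i\beta_*}$, where
\[
\beta_*=\beta_1-\beta_2+\dots+\beta_q .
\]
Thus $\zeta=\cos2\beta_*$ whenever $|\cos2\beta_*|<1$, and by continuity always.
We arrive at the parity rule
\begin{equation}
E=n\omega_0\quad(\text{even }q),\qquad
\cos\frac{\pi E}{\omega_0}=-\cos2\beta_*\quad(\text{odd }q).
\label{parity}
\end{equation}

Its precise meaning is as follows. For every $\rho>0$ there is a $d$, independent
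of $X$, with this property: for large $k$, the levels in the window $|x|\le X$
that are farther than $d\,\omega_0$ from the exceptional energies agree with
Eq.~(\ref{parity}) to within $\rho\,\omega_0$, with multiplicities. Indeed,
surround the integers and the roots of Eq.~(\ref{parity}) by discs of radius
$\rho/10$. Outside these discs $|\det t|$ is bounded below uniformly in the
$\beta_j$, by Eq.~(\ref{dett}). For large $d$ the correction $O(1/d)$ can neither
create a zero there nor change a winding number. The ordinary impurities do not
enter Eq.~(\ref{parity}).

For odd $q$ one exceptional energy is zero, since $B$ is antisymmetric. For
$q=2$ the exceptional energies are $\pm B_{12}/\sqrt{c_1c_2}$. By (a) and (b),
$iB_{12}=\langle\Phi_1^-|Z_2\rangle+O(k^{-3/2})$. The two stationary points of
this overlap have opposite amplitudes, by the symmetry ${\cal C}$. Therefore
\begin{equation}
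B_{12}=2\gamma\sqrt{\frac{2\pi}{kR_{12}}}\,
\sin\left(kR_{12}-\frac\pi4\right)+O(k^{-3/2}),
\end{equation}
where $R_{12}=|{\bf R}_1-{\bf R}_2|$, and $\gamma=\int ds\,a_1^-\cdot z_2$ is
taken on the trajectory directed from ${\bf R}_2$ to ${\bf R}_1$. This trajectory
has $b\ne0$.

For the $p$-wave vortex with $\nu=0$ one has $\gamma\neq0$. To check this, write
the lower component of $z_2$ as $h/\psi_0$, and let $w$ be taken on the
trajectory. In this step $\psi_0$ denotes the positive decaying solution of
$(\partial_s+ws)\psi_0=0$ with this $w$. Equation (\ref{Z}) becomes
\[
-\partial_s\frac{\partial_sh}{w\psi_0^2}+\frac{wb^2}{\psi_0^2}\,h
=\frac{b\,f(s-s_2)}{\sqrt\pi\,\psi_0},\qquad h(\pm\infty)=0 .
\]
By the maximum principle $h$ has the sign of $b$ everywhere, and so does $\gamma$.
Thus, if $\sin(kR_{12}-\pi/4)$ is bounded away from zero, the exceptional energies
are of order $k^{-1/2}\gg\omega_0$ and leave every fixed window. A second unitary
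impurity then restores the whole low-energy ladder that the first one destroyed.

\medskip
{\bf Conclusion.}
The rigidity of the class II spectrum holds to all orders in the potential, for
any fixed number of nonresonant impurities. It fails when
$|\cot\delta|\lesssim(p_F\xi)^{-1/2}$, even in the $p$-wave vortex with $\nu=0$.
Equations (\ref{main}) and (\ref{W}) describe the full crossover for one
impurity. The zero mode always survives, but it moves to the impurity, and the
gap that separates it from the other levels can close. For several resonant
impurities, the choice between the ladder and the double period is made by the
parity of their number.

These results are derived for the quasiclassical Hamiltonian with a fixed order
parameter, as in Ref.~\cite{Volovik}. We have not treated the self-consistent
distortion of the order parameter discussed in Ref.~\cite{Ivanov}, impurities at
distances of order $1/p_F$ from the axis, or a number of impurities that grows
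with $p_F\xi$.

\begin{thebibliography}{99}
\bibitem{Volovik} G.~E. Volovik, JETP Lett. {\bf 70}, 609 (1999);
cond-mat/9909426.
\bibitem{Caroli} C. Caroli, P.~G. de Gennes, and J. Matricon, Phys. Lett.
{\bf 9}, 307 (1964).
\bibitem{KopninSalomaa} N.~B. Kopnin and M.~M. Salomaa, Phys. Rev. B {\bf 44},
9667 (1991).
\bibitem{ReadGreen} N. Read and D. Green, Phys. Rev. B {\bf 61}, 10267 (2000).
\bibitem{LO} A.~I. Larkin and Yu.~N. Ovchinnikov, Phys. Rev. B {\bf 57}, 5457
(1998).
\bibitem{KL} A.~A. Koulakov and A.~I. Larkin, Phys. Rev. B {\bf 60}, 14597
(1999).
\bibitem{Ivanov} D.~A. Ivanov, cond-mat/0103089.
\bibitem{KatoHayashi} Y. Kato, cond-mat/0009296; Y. Kato and N. Hayashi,
cond-mat/0203271.
\bibitem{Kurosawa} N. Kurosawa and Y. Kato, arXiv:1510.01526.
\bibitem{Bespalov} A.~A. Bespalov and V.~D. Plastovets, arXiv:2110.05300.
\bibitem{Long} J. Long, Z. Liu, Y. Li, and L. Meng, arXiv:2611.25858.
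\bibitem{Okuno} Y. Okuno, M. Matsumoto, and M. Sigrist, cond-mat/9906093.
\bibitem{FFN} P. Fendley, M.~P.~A. Fisher, and C. Nayak, Ann. Phys. {\bf 324},
1547 (2009); arXiv:0902.0998.
\bibitem{Roising} H.~S. R{\o}ising and S.~H. Simon, arXiv:1712.07687.
\bibitem{MRS} A.~S. Mel'nikov, D.~A. Ryzhov, and M.~A. Silaev, Phys. Rev. B
{\bf 78}, 064513 (2008).
\bibitem{TKato} T. Kato, {\it Perturbation Theory for Linear Operators}
(Springer, Berlin, 1976), Chap.~IV, \S6.
\end{thebibliography}

\end{document}
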